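\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\bB}{\mathbb B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\fk}{\mathfrak k}
\newcommand{\sH}{\mathsf H}
\newcommand{\be}{\mathbf e}
\newcommand{\bz}{\mathbf z}
\newcommand{\bw}{\mathbf w}
\newcommand{\1}{\mathbf 1}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\oline}{\overline}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\dS}{dS}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
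\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Analytic continuation along rays\\ and locality on de Sitter space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Frahm, Neeb and \'Olafsson proved that the matrix-valued spherical
functions of the Lorentz group $\SO_{1,d}(\R)_e$ extend holomorphically
to a cut domain in $\SO_{1,d}(\C)$, and that the associated nets of real
subspaces on de Sitter space are local. We give short proofs of both
theorems, for all $d \geq 1$ and all $K$-types. The Cayley transform
identifies the cut domain with the product of $\SO_d(\C)$ and a
star-shaped subset of $\C^d$. On each ray of this set the Casimir equation
is a linear ordinary differential equation, and solving it yields the
extension. Locality then follows because spacelike pairs correspond to
points of the cut domain that are fixed by an antiholomorphic involution.
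\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:1}

{\bf The generalized spherical function.}
Let $(U,\cH)$ be a finite sum of irreducible unitary representations of
$G = \SO_{1,d}(\R)_e$, $d \geq 1$. Let $\cE \subseteq \cH$ be a
finite-dimensional subspace invariant under $K = \SO_d(\R)$, with
orthogonal projection $P_\cE$, and put
\[ \phi_\cE \colon G \to B(\cE), \quad \phi_\cE(g) := P_\cE U(g)|_\cE. \]
With the generator $h$ of the boosts in the $(x_0,x_1)$-plane, one defines
the {\it crown} and the {\it cut domain} in $G_\C = \SO_{1,d}(\C)$ by
\begin{equation} \label{eq:cut}
 \Xi_{G_\C} := G \exp\big(i(-\tfrac\pi2,\tfrac\pi2)h\big) K_\C
 \quad\mbox{ and }\quad
 G_\C^\cut := \{ \oline{g_2}^{\,-1} g_1 \colon g_1,g_2 \in \Xi_{G_\C}\}.
\end{equation}
The paper \cite{FNO25} by J.~Frahm, K.-H.~Neeb and G.~\'Olafsson has two
main results. One is the {\it Extension Theorem} \cite[Thm.~4.5]{FNO25},
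which states that $\phi_\cE$ extends holomorphically beyond the crown, to
all of $G_\C^\cut$.

{\bf Nets of real subspaces.}
If $U$ extends to an antiunitary representation of $\SO_{1,d}(\R)$, then
boundary values of the orbit maps of vectors in $\cE$ generate closed real
subspaces $\sH(\cO) \subseteq \cH$, one for each open subset $\cO$ of
de Sitter space $\dS^d$ (see Subsection~\ref{subsec:net}). The other main
result, the {\it Locality Theorem} \cite[Thm.~5.7]{FNO25}, states that
$\la \sH(\cO_1), \sH(\cO_2)\ra \subseteq \R$ whenever $\cO_1$ and $\cO_2$
are spacelike separated.

{\bf The original proofs.}
In \cite{FNO25} the extension starts from the Kr\"otz--Stanton Theorem
\cite{KSt04}. It is defined in complex polar coordinates, where it has to
be shown to be well-defined and holomorphic. It is then glued to the
function on the crown, and the hypersurface missed by these coordinates is
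filled in by a classification of $K_\C$-orbits and Riemann's Removable
Singularity Theorem. Locality is proved separately. It rests on the
Bisognano--Wichmann property, which is part of the main theorem of
\cite{FNO23}, and on a case analysis that places every spacelike pair in
two opposite wedges.

{\bf Continuation along rays.}
Our proofs need none of these steps. We use one rational chart, in which
the cut domain becomes $\Omega \times K_\C$ for
\[ \Omega = \{ u \in \C^d \colon u_1^2 + \cdots + u_d^2 \notin [1,\infty)\}.\]
This set is star-shaped. The Casimir equation expresses the flat Laplacian
of $\phi_\cE$ by terms of lower order, and $K$-equivariance removes the
angular derivatives. What remains is a linear ordinary differential equation
on each ray, with no singularity except at the origin. The isotropic rays,
which polar coordinates miss, need no separate treatment.
Once the extension is known, locality follows by evaluating one symmetry
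of $\phi_\cE$ at its fixed points. Apart from elementary analysis, we use
only the textbook facts (F1) and (F2) in Subsection~\ref{subsec:rep}.

Section~\ref{sec:2} fixes the notation and Section~\ref{sec:3} describes the
chart. The Extension Theorem is proved in Section~\ref{sec:4} and the
Locality Theorem in Section~\ref{sec:5}. Section~\ref{sec:6} comments on the
scope of the method. The statement of the Locality Theorem presupposes
that certain boundary values exist, which is known from \cite{FNO23}.
Appendix~\ref{app:a} shows that this also follows from our differential
equation.

{\bf Relation to earlier work.}
For scalar kernels, the cut domain and the continuation to it go back to
J.~Bros and U.~Moschella \cite{BM96}. Lemma~\ref{lem:incl} is the easy half
of a known description of this domain (\cite[Prop.~2.2]{BM96},
\cite[Prop.~3.3]{FNO25}), proved by the usual argument for the forward tube.
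Reducing the Casimir equation by $K$-equivariance is Harish-Chandra's method
of radial parts; see \cite{CM82}, and \cite{GPT02} for $d = 3$.
B.~Kr\"otz and H.~Schlichtkrull \cite{KSc09} already derived holomorphic
extensions from the Casimir equation, namely to the crown and by means of
Zerner's Theorem. What we add is the use of the radial equation on all
complex rays of a star-shaped chart.

The locality argument is modeled on R.~Jost's derivation of weak local
commutativity from PCT symmetry at real points of analyticity \cite{Jo57}.
Lemma~\ref{lem:real}(a) and the symmetry \eqref{eq:refl} also occur in
\cite[\S 4.2]{FNO25}, but do not enter the proof of locality given there.
For later work on nets and locality from the viewpoint of modular theory,
see \cite{Ne25, MNO26}.

\section{Preliminaries and notation}
\label{sec:2}

In this section we set up the objects that occur in the two theorems.

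\subsection{The Lorentz group}

For $u,w \in \C^d$ we write $uw := \sum_j u_jw_j$ and $u^2 := uu$.
The group $G_\C$ preserves the bilinear form
$\beta(z,w) := z_0w_0 - \bz\bw$ on $\C^{1+d}$, where $z = (z_0,\bz)$.
The stabilizers of $\be_0$ in $G$ and $G_\C$ are the connected groups
$K \cong \SO_d(\R)$ and $K_\C \cong \SO_d(\C)$. We put
$g_{00} := \beta(\be_0,g\be_0)$ and denote the open future light cone in
$\R^{1+d}$ by $V_+$. By the Identity Theorem, a holomorphic function on a
connected open neighborhood of $G$ in $G_\C$ is determined by its values
on~$G$.

The matrices
\[ p_u := \begin{pmatrix} 0 & u^\top \\ u & 0 \end{pmatrix},
   \quad u \in \C^d, \qquad p_j := p_{\be_j}, \quad 1 \leq j \leq d, \]
are skew-symmetric with respect to $\beta$. They satisfy
$\det(\1 \pm p_u) = 1-u^2$, $[p_u,p_w] \in \fk_\C$, and
$kp_uk^{-1} = p_{ku}$ for $k \in K$. Matrix multiplication also gives
\begin{equation} \label{eq:triple}
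 p_up_wp_u = (uw)\,p_u \quad\mbox{ and }\quad
 [p_u,[p_u,p_w]] = u^2 p_w - (uw)\,p_u.
\end{equation}
Finally, we put $h := p_1$, $a_z := \exp(zh)$ for $z \in \C$, and
$\tau_h := a_{\pm\pi i} = \diag(-1,-1,1,\ldots,1)$. Note that
$a_z\be_0 = \cosh(z)\be_0 + \sinh(z)\be_1$.

\subsection{Representations}
\label{subsec:rep}

Throughout, $U$ and $\cE$ are as in the introduction. This includes the
setting of \cite{FNO25}, because an irreducible antiunitary representation
of $\SO_{1,d}(\R)$ restricts on $G$ to a sum of at most two irreducible
ones (\cite[\S 2]{NO17}). Scalar products are linear in the second argument.
We write $xv$ for the action of a Lie algebra element $x$ on a smooth vector
$v \in \cH^\infty$. We use the following standard facts; see
\cite[Ch.~VIII]{Kn86} for the first. Both are trivial for $d = 1$.
\begin{itemize}
\item[(F1)] If $U$ is irreducible, then the $K$-finite vectors are smooth,
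  their matrix coefficients are real analytic, and the Casimir element acts
  on them by a scalar.
\item[(F2)] The representation of $K$ on $\cE$ extends to a holomorphic
  representation $U_\cE$ of $K_\C$.
\end{itemize}
The Casimir element differs from $\sum_j p_j^2$ by an element of the
enveloping algebra of $\fk$. For irreducible $U$, the operator
$\sum_j p_j^2$ therefore restricts to an endomorphism $\Lambda$ of $\cE$.

\subsection{The net of real subspaces}
\label{subsec:net}

Here and in Section~\ref{sec:5} we assume in addition that $J$ is an
antiunitary involution on $\cH$ with $J\cE = \cE$ and
\begin{equation} \label{eq:J}
 JU(g)J = U(\tau_h g\tau_h) \quad\mbox{ for }\quad g \in G.
\end{equation}
We write $\cE^J$ for the space of $J$-fixed vectors in $\cE$, and
$\partial U(h)$ for the skew-adjoint generator of $(U(a_t))_{t \in \R}$.
For $v \in \cE$, let
\begin{equation} \label{eq:bv}
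 v_s := e^{-is\partial U(h)}v \quad (|s| < \pi/2), \qquad
 \beta^+(v)(x) := \lim_{s \to \pi/2-} \la x, v_s\ra \quad (x \in \cH^\infty).
\end{equation}
These vectors and limits exist, and $\beta^+(v)$ is a distribution vector
(Proposition~\ref{prop:bv}). For $\xi \in C^\infty_c(G,\R)$, the operator
$U(\xi)^*$ maps $\cH$ continuously into $\cH^\infty$, and the vector
$U^{-\infty}(\xi)\beta^+(v) \in \cH$ is defined by
$\la x, U^{-\infty}(\xi)\beta^+(v)\ra = \beta^+(v)(U(\xi)^*x)$ for
$x \in \cH$. In other words,
\begin{equation} \label{eq:weak}
 U^{-\infty}(\xi)\beta^+(v) = \lim_{s \to \pi/2-} U(\xi)v_s
 \quad\mbox{ weakly in } \cH.
\end{equation}

Let $\dS^d := \{x \in \R^{1+d} \colon \beta(x,x) = -1\}$. For an open subset
$\cO \subseteq \dS^d$, the space $\sH(\cO)$ is the closed real span of the
vectors \eqref{eq:weak} with $v \in \cE^J$ and
$\supp(\xi)\be_1 \subseteq \cO$. This is the net denoted
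$\sH^{\dS^d}_{\mathtt E_H}$ in \cite{FNO25}. Two points $x,y \in \dS^d$ are
{\it spacelike separated} if $\beta(x-y,x-y) < 0$, that is, if
$\beta(x,y) > -1$. Two subsets $\cO_1, \cO_2$ are spacelike separated if this
holds for all $x \in \cO_1$ and $y \in \cO_2$. For a real subspace
$\sH \subseteq \cH$, we put
$\sH' := \{ w \in \cH \colon \la \sH,w\ra \subseteq \R\}$.

\section{The cut domain in Cayley coordinates}
\label{sec:3}

In this section we construct a global chart for the open set
\[ \cD := \{ g \in G_\C \colon g_{00} \notin (-\infty,-1]\}. \]
This set equals $G_\C^\cut$ by \cite[Prop.~3.3]{FNO25}, but we need only
the following inclusion.

\begin{lem} \label{lem:incl}
$G_\C^\cut \subseteq \cD$.
\end{lem}

\begin{proof}
For $g \in G$, $|t| < \pi/2$ and $k \in K_\C$, we have
$\Re(ga_{it}k\be_0) = \cos(t)\,g\be_0 \in V_+$. For
$g_1,g_2 \in \Xi_{G_\C}$, the vector $g_1\be_0 + \oline{g_2}\be_0 = x+iy$
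thus has real part $x \in V_+$, and
\[ 2 + 2(\oline{g_2}^{\,-1}g_1)_{00} = \beta(x+iy,x+iy)
   = \beta(x,x) - \beta(y,y) + 2i\beta(x,y). \]
If this number is real, then $y$ is orthogonal to the timelike vector $x$.
Hence $\beta(y,y) \leq 0$, and the number is positive.
\end{proof}

The open set $\Omega = \{u \in \C^d \colon u^2 \notin [1,\infty)\}$ is
star-shaped with respect to $0$, and $\bB := \Omega \cap \R^d$ is the open
unit ball. For $u^2 \neq 1$ we have the Cayley transform
\[ b(u) := (\1+p_u)(\1-p_u)^{-1} \in G_\C. \]

\begin{lem} \label{lem:chart}
The map $\Omega \times K_\C \to \cD$, $(u,k) \mapsto b(u)k$, is biholomorphic
and maps $\bB \times K$ onto~$G$. In particular, $\cD$ is connected.
\end{lem}

\begin{proof}
From $(\1-p_u)(1,u) = (1-u^2)\be_0$ we obtain
\[ z := b(u)\be_0 = \frac{(1+u^2,\,2u)}{1-u^2}. \]
So $u \mapsto z$ is the inverse of the stereographic projection
\[ \{z \colon \beta(z,z) = 1,\ z_0 \neq -1\} \to \{u \colon u^2 \neq 1\},
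   \quad z \mapsto \frac{\bz}{1+z_0}, \]
and $z_0 \in (-\infty,-1)$ is equivalent to $u^2 \in (1,\infty)$.
Our map therefore takes values in $\cD$ and has the holomorphic inverse
$g \mapsto (u,b(u)^{-1}g)$, where $u$ is the projection of $g\be_0$.
As $\bB$ is connected, $b(\bB) \subseteq G$. Conversely, for $g \in G$ we have
$g_{00} \geq 1$, so that $u$ is real with $u^2 < 1$.
\end{proof}

\section{Analytic continuation along rays}
\label{sec:4}

In this section we write the Casimir equation in the coordinate $u$ and
solve it along the rays of $\Omega$. We put
$\partial_j := \partial/\partial u_j$ and $\Delta := \sum_j \partial_j^2$.

\subsection{The Casimir equation}

\begin{lem} \label{lem:pde}
Let $U$ be irreducible and $F := \phi_\cE \circ b \colon \bB \to B(\cE)$.
Then there exist holomorphic functions
$A_0,\ldots,A_d \colon \Omega \to \End(B(\cE))$ with
\begin{equation} \label{eq:pde}
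 \Delta F = A_0F + \sum_{j=1}^d A_j\,\partial_jF \quad\mbox{ on } \bB.
\end{equation}
\end{lem}

\begin{proof}
Put $\rho := (1-u^2)/2$ and $Z := p_j - [p_u,p_j]$. By \eqref{eq:triple}, we
have $Z + [p_u,Z] = 2\rho\,p_j + u_jp_u$ and $p_uZp_u = u_jp_u$. Subtracting
gives $(\1+p_u)Z(\1-p_u) = 2\rho\,p_j$. Since $b = 2(\1-p_u)^{-1} - \1$,
it follows that
\[ \rho\, b^{-1}\partial_jb = 2\rho\,(\1+p_u)^{-1}p_j(\1-p_u)^{-1}
   = p_j - [p_u,p_j]. \]
The functions $f_v(u) := P_\cE U(b(u))v$, $v \in \cH^\infty$, therefore satisfy
\begin{equation} \label{eq:first}
 f_{p_jv}(u) = \rho\,\partial_jf_v(u) + f_{[p_u,p_j]v}(u).
\end{equation}
Let $\kappa_j(u) \in B(\cE)$ be the operator by which $[p_u,p_j] \in \fk_\C$
acts on $\cE$. It depends linearly on $u$. For $B(\cE)$-valued functions
$\Phi$, put $\nabla_j\Phi := \rho\,\partial_j\Phi + \Phi\kappa_j$.
For $v \in \cE$, equation \eqref{eq:first} then reads
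$f_{p_jv} = (\nabla_jF)v$. Moreover, \eqref{eq:triple} gives
\[ [p_u,p_j]\,p_jv = p_j\,\kappa_j(u)v + \sum_{i \neq j} u_i\,p_iv, \]
so that \eqref{eq:first}, applied to the vector $p_jv$, becomes
\[ f_{p_j^2v} = \Big(\nabla_j^2F + \sum_{i \neq j}u_i\nabla_iF\Big)v. \]
Summing over $j$, we get
$F\Lambda = \sum_j \big(\nabla_j^2F + (d-1)u_j\nabla_jF\big)$.
With $\partial_j\rho = -u_j$, $\partial_j\kappa_j = 0$ and
$\sum_j u_j\kappa_j = 0$, this expands to
\begin{equation} \label{eq:explicit}
 \rho^2\Delta F = F\Big(\Lambda - \sum_j\kappa_j^2\Big)
  - \rho\sum_j (\partial_jF)\big((d-2)u_j + 2\kappa_j\big).
\end{equation}
The lemma follows because $\rho$ has no zero in $\Omega$.
\end{proof}

\subsection{The Extension Theorem}

\begin{lem} \label{lem:rays}
Let $W$ be a finite-dimensional complex representation of $K$ and let
$F \colon \bB \to W$ be real analytic and $K$-equivariant. If $F$ satisfies
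\eqref{eq:pde} with holomorphic coefficients $A_j \colon \Omega \to \End(W)$,
then $F$ extends holomorphically to $\Omega$.
\end{lem}

\begin{proof}
The vector fields $R := \sum_j u_j\partial_j$ and
$L_{ij} := u_i\partial_j - u_j\partial_i$ satisfy
\[ u^2\Delta = R^2 + (d-2)R + \sum_{i<j}L_{ij}^2 \quad\mbox{ and }\quad
   u^2\partial_j = u_jR + \sum_i u_iL_{ij}. \]
The $L_{ij}$ generate rotations, so equivariance gives $L_{ij}F = T_{ij}F$
with constant $T_{ij} \in \End(W)$. Multiplying \eqref{eq:pde} by $u^2$, we
thus obtain $R^2F = M_0F + M_1RF$, where
\begin{equation} \label{eq:M}
 M_0 := u^2A_0 + \sum_{i,j}u_iA_jT_{ij} - \sum_{i<j}T_{ij}^2
 \quad\mbox{ and }\quad M_1 := 2-d + \sum_j u_jA_j
\end{equation}
are holomorphic on $\Omega$. For $Y := (F,RF)$ this means that
\begin{equation} \label{eq:system}
 RY = MY \quad\mbox{ with }\quad
 M := \begin{pmatrix} 0 & \1 \\ M_0 & M_1 \end{pmatrix}.
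\end{equation}
Being real analytic, $Y$ extends holomorphically to a small complex ball
$\Omega_0 \subseteq \Omega$ centered at~$0$, and \eqref{eq:system} persists
there.

Let $u \in \Omega$. As long as $su \in \Omega_0$, the curve
$s \mapsto Y(su)$ solves the linear equation
\[ y'(s) = s^{-1}M(su)\,y(s), \qquad 0 < s \leq 1. \]
Since $\Omega$ is star-shaped, the coefficient is continuous on $(0,1]$.
The curve therefore extends uniquely to a solution $y_u$ on $(0,1]$.
For all $u$ near a given point of $\Omega$, we can use the same initial time
$\varepsilon \in (0,1)$ with $\varepsilon u \in \Omega_0$. Both the initial
value $y_u(\varepsilon) = Y(\varepsilon u)$ and the coefficient on
$[\varepsilon,1]$ depend holomorphically on $u$, hence so does $y_u(1)$.
For $u \in \bB$, uniqueness gives $y_u(1) = Y(u)$. So the first component of
$u \mapsto y_u(1)$ is the required extension.
\end{proof}

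\begin{thm}[Extension Theorem] \label{thm:ext}
The function $\phi_\cE$ extends from $G$ to a unique holomorphic function
on $\cD$. In particular, its holomorphic extension to $\Xi_{G_\C}$ extends
further to $G_\C^\cut$.
\end{thm}

\begin{proof}
For $v,w \in \cE$, the function $\la v,U(g)w\ra$ is a finite sum of matrix
coefficients of $K$-finite vectors in the irreducible summands of $U$.
We may therefore assume that $U$ is irreducible. Then $F = \phi_\cE \circ b$
is real analytic by (F1), and $b(ku) = kb(u)k^{-1}$ implies
$F(ku) = U_\cE(k)F(u)U_\cE(k)^{-1}$ for $k \in K$. By Lemmas~\ref{lem:pde}
and~\ref{lem:rays}, $F$ extends holomorphically to $\Omega$.
By Lemma~\ref{lem:chart} and (F2),
\[ \phi_\cE(b(u)k) := F(u)\,U_\cE(k), \qquad u \in \Omega,\ k \in K_\C, \]
defines a holomorphic function on $\cD$ with the correct values on $G$.
The remaining assertions follow from the Identity Theorem, because $\cD$ and
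$\Xi_{G_\C}$ are connected and
$G \subseteq \Xi_{G_\C} \subseteq G_\C^\cut \subseteq \cD$
(Lemma~\ref{lem:incl}).
\end{proof}

\section{Locality of the net}
\label{sec:5}

In this section we deduce locality from Theorem~\ref{thm:ext}. We put
\[ c := a_{-\pi i/2} \quad\mbox{ and }\quad
   \phi^{v,w}(g) := \la v,\phi_\cE(g)w\ra
   \quad\mbox{ for }\quad v,w \in \cE,\ g \in \cD. \]

\begin{lem} \label{lem:real}
For $v,w \in \cE^J$ and $g \in G$, the following assertions hold:
\begin{itemize}
\item[\rm(a)] $\la v_s,U(g)w_t\ra = \phi^{v,w}(a_{-is}\,g\,a_{-it})$
  for $|s|,|t| < \pi/2$.
\item[\rm(b)] If $\beta(\be_1,g\be_1) > -1$, then $cgc \in \cD$ and
  $\phi^{v,w}(cgc) \in \R$.
\end{itemize}
\end{lem}

\begin{proof}
(a) For $|\Im\zeta|,|\Im\eta| < \pi/2$, we have
$a_\zeta ga_\eta \in G_\C^\cut$, as we see by taking $g_1 = ga_\eta$ and
$g_2 = a_{-\oline\zeta}$ in \eqref{eq:cut}. The two functions
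\[ \phi^{v,w}(a_\zeta ga_\eta) \quad\mbox{ and }\quad
   \la e^{-\oline\zeta\,\partial U(h)}v,\,U(g)e^{\eta\,\partial U(h)}w\ra \]
are holomorphic in $(\zeta,\eta)$ on this product of strips and agree on
$\R^2$. Hence they also agree at $(-is,-it)$.

(b) From $c^{\pm1}\be_0 = \mp i\be_1$ we get
\[ (cgc)_{00} = \beta(c^{-1}\be_0,gc\be_0) = \beta(\be_1,g\be_1) > -1, \]
so that $cgc \in \cD$. The antiholomorphic involution
$\sigma(x) := \tau_h\oline x\tau_h$ of $G_\C$ preserves $\cD$, because
$\sigma(x)_{00} = \oline{x_{00}}$. The relation
\begin{equation} \label{eq:refl}
 \phi^{v,w}(x) = \oline{\phi^{v,w}(\sigma(x))}
\end{equation}
holds for $x \in G$ by \eqref{eq:J}, since $J$ is antiunitary and fixes $v$
and $w$. By the Identity Theorem it holds for all $x \in \cD$.
Now $\tau_h\oline c = \oline c\,\tau_h = c$ shows that $\sigma(cgc) = cgc$,
so that $\phi^{v,w}(cgc)$ is real.
\end{proof}

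\begin{thm}[Locality Theorem] \label{thm:loc}
If the open subsets $\cO_1,\cO_2 \subseteq \dS^d$ are spacelike separated,
then $\sH(\cO_1) \subseteq \sH(\cO_2)'$.
\end{thm}

\begin{proof}
Let $v,w \in \cE^J$ and $\xi_j \in C^\infty_c(G,\R)$ with
$\supp(\xi_j)\be_1 \subseteq \cO_j$ for $j = 1,2$. By Lemma~\ref{lem:real}(a),
\[ \la U(\xi_1)v_s,U(\xi_2)w_t\ra
 = \int_{G \times G} \xi_1(g_1)\xi_2(g_2)\,
   \phi^{v,w}(a_{-is}\,g_1^{-1}g_2\,a_{-it})\,dg_1\,dg_2. \]
On the compact set $\supp(\xi_1) \times \supp(\xi_2)$ we have
$\beta(\be_1,g_1^{-1}g_2\be_1) = \beta(g_1\be_1,g_2\be_1) > -1$.
By Lemma~\ref{lem:real}(b), the elements $c\,g_1^{-1}g_2\,c$ thus form a
compact subset of the open set $\cD$, so the integrand converges uniformly
as $(s,t) \to (\pi/2,\pi/2)$. We compute the limit of the left hand side
from \eqref{eq:weak}, by letting first $t$ and then $s$ tend to $\pi/2$.
This gives
\[ \la U^{-\infty}(\xi_1)\beta^+(v),\,U^{-\infty}(\xi_2)\beta^+(w)\ra
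 = \int_{G \times G} \xi_1(g_1)\xi_2(g_2)\,
   \phi^{v,w}(c\,g_1^{-1}g_2\,c)\,dg_1\,dg_2, \]
which is real by Lemma~\ref{lem:real}(b). Passing to closed real spans
completes the proof.
\end{proof}

\section{Perspectives}
\label{sec:6}

In Section~\ref{sec:4} we used only (F1), (F2) and the unitarity of $U|_K$.
The Extension Theorem therefore holds, with the same proof, for every
continuous Hilbert space representation of $G$ that is unitary on $K$ and
satisfies the conclusions of (F1). This includes the non-unitary principal
series. The reduction to an ordinary differential equation does depend on
the transitivity of $K$ on spheres, so groups of higher rank would require
an additional argument.

\appendix

\section{Existence of the boundary values}
\label{app:a}

The following result from \cite[\S 3]{FNO23} underlies the definition of the
net. We derive it from Section~\ref{sec:4}, so that nothing above depends
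on that paper.

\begin{prop} \label{prop:bv}
For $v \in \cE$, the vectors and limits in \eqref{eq:bv} exist, and
$\beta^+(v)$ is continuous on~$\cH^\infty$.
\end{prop}

\begin{proof}
We may assume that $U$ is irreducible. Let $T := -i\partial U(h)$ and let
$\mu$ be the spectral measure of this selfadjoint operator in the vector $v$.
Then $\la v,\phi_\cE(a_z)v\ra = \int_\R e^{iz\lambda}\,d\mu(\lambda)$ for
$z \in \R$. By Theorem~\ref{thm:ext}, the left hand side is holomorphic for
$|\Im z| < \pi$. If the Fourier transform of a finite positive measure
extends holomorphically to a horizontal strip around $\R$, then the Fourier
integral converges absolutely on that strip and represents the extension
(\cite[Thm.~7.1.1]{Lu70}). Hence $v_s = e^{sT}v$ exists for $|s| < \pi/2$.
Comparing both sides on the eigenspaces of $h$, we see that
$a_{-2is} = b(-ir\be_1)$ for $r := \tan s$, and thus
\[ \|v_s\|^2 = \la v,F(-ir\be_1)v\ra. \]

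For $u = -ir\be_1$ we have $\rho = (1+r^2)/2$. So \eqref{eq:explicit} shows
that $A_0 = O(r^{-2})$ and $A_j = O(r^{-1})$, $j \geq 1$, as $r \to \infty$.
By \eqref{eq:M}, the function $M$ is bounded on this ray.
Equation \eqref{eq:system} holds on all of $\Omega$ by analytic continuation,
so $y(r) := Y(-ir\be_1)$ satisfies $r\|y'(r)\| \leq N\|y(r)\|$ for some
$N \in \N$. Gronwall's Lemma gives $y(r) = O(r^N)$. Consequently, there is a
$C > 0$ with
\[ \|v_s\| \leq C(\pi/2-s)^{-N} \quad\mbox{ for }\quad 0 \leq s < \pi/2. \]
For $x \in \cH^\infty$, Taylor's formula reads
\[ \la x,v_s\ra = \sum_{n=0}^N \frac{s^n}{n!}\la T^nx,v\ra
   + \int_0^s \frac{(s-t)^N}{N!}\la T^{N+1}x,v_t\ra\,dt. \]
The integrand is bounded by $C\|T^{N+1}x\|$. By dominated convergence, the
limit for $s \to \pi/2$ exists. It is bounded by a constant multiple of
$\sum_{n=0}^{N+1}\|T^nx\|$, which is a continuous seminorm on~$\cH^\infty$.
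\end{proof}

\end{document}
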